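\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathcal{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\diverg}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Lipschitz regularity of almost minimizers]{A short proof of Lipschitz regularity for almost minimizers of the one-phase $p$-Laplace functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, for every~$p>1$, nonnegative almost minimizers of
$$\int_\Omega\Big(|\nabla u|^p+\chi_{\{u>0\}}\Big)\,dx$$
are locally Lipschitz continuous, with a bound independent of the energy near the zero set. The proof rests on a single almost monotone quantity.
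\end{abstract}

\maketitle

\section{Introduction}

This note is about the optimal regularity of almost minimizers in the one-phase Bernoulli problem. The problem arises in the description of jets and cavities, and its version with the $p$-Laplacian corresponds to power-law media. Almost minimality is the property that remains when the energy is perturbed by terms which are negligible at small scales. Since it gives no equation, one has to argue by comparison of energies.

Given an open set~$\Omega\subset\R^n$ and~$p\in(1,\infty)$, let
$$J_p(u,\Omega):=\int_\Omega\Big(|\nabla u|^p+\chi_{\{u>0\}}\Big)\,dx.$$

\begin{defin}\label{def}
A nonnegative~$u\in W^{1,p}(\Omega)$ is an almost minimizer for~$J_p$ in~$\Omega$, with constant~$\kappa\ge0$ and exponent~$\beta>0$, if
\begin{equation}\label{am}
J_p(u,B_r(x))\le(1+\kappa r^\beta)\,J_p(v,B_r(x))
\end{equation}
whenever~$\overline{B_r(x)}\subset\Omega$ and~$v-u\in W^{1,p}_0(B_r(x))$.
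\end{defin}

We call a constant universal when it is determined by~$n$ and~$p$. We prove the following statement.

\begin{thm}\label{main}
Let~$p>1$, and let~$u$ be an almost minimizer for~$J_p$ in~$B_1$, with constant~$\kappa$ and exponent~$\beta$. There is~$C=C(n,p,\kappa,\beta)$ such that
\begin{equation}\label{main1}
\|\nabla u\|_{L^\infty(B_{1/2})}\le C\big(\|\nabla u\|_{L^p(B_1)}+1\big).
\end{equation}
If moreover the continuous representative of~$u$ vanishes at the origin, then
\begin{equation}\label{main2}
\|\nabla u\|_{L^\infty(B_{r_0})}\le C,
\end{equation}
where~$r_0\in(0,1)$ depends only on~$n$, $p$, $\kappa$, $\beta$ and~$\|\nabla u\|_{L^p(B_1)}$.
\end{thm}

For~$p>\max\left\{\frac{2n}{n+2},1\right\}$ this is the main theorem of Dipierro, Ferrari, Forcillo and Valdinoci~\cite{DFFV22}. Our contribution is the proof.
\medskip

Minimizers were shown to be Lipschitz in~\cite{AC81} for~$p=2$ and in~\cite{DP05} for general~$p$. Almost minimizers with~$p=2$ were treated by David and Toro~\cite{DT15} and by De Silva and Savin~\cite{DS20}. The proof in~\cite{DFFV22} follows~\cite{DS20}. It combines a dichotomy between energy decay and flatness, an improvement of flatness, a Campanato iteration and a final iteration over scales. The restriction on~$p$ comes from estimating the zero set by the Sobolev inequality. See~\cite{dSSV23} for Orlicz growth.

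Bayrami, Fotouhi and Shahgholian~\cite{BFS23} obtained local Lipschitz continuity for all~$p>1$, also for weakly coupled systems. They prove in turn H\"older continuity, $C^{1,\eta}$ regularity in the positivity set, a Caccioppoli inequality, and linear growth at the free boundary by blow-up. They also give a second method for~$p\ge2$.

The closest argument to ours is the recent one of De Philippis, Hirsch and Nahon~\cite{DHN26}, for minimizers of Bernoulli functionals with quadratic energy. They too compare mean oscillations and use that the gradient vanishes on the zero set. A first iteration gives a BMO bound, and a second one shows that the density of the zero set decays where the mean of the gradient is large. The conclusion is then drawn at the scale of the distance to the free boundary.
\medskip

Here one inequality replaces these steps. Let~$A(r)$ be the quadratic mean of~$|\nabla u|^{\frac{p-2}2}\nabla u$ in a ball of radius~$r$, and let~$E(r)$ be its mean oscillation there, which we call the excess. As~$\nabla u=0$ a.e.\ in~$\{u=0\}$, the Cauchy--Schwarz inequality gives
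\begin{equation}\label{idea}
\frac{|\{u=0\}\cap B_r|}{|B_r|}\le\frac{E(r)^2}{A(r)^2}.
\end{equation}
So, when~$A$ is large, the error that the free boundary produces in the excess decay is a small multiple of the excess, and it can be absorbed. It follows that~$A$ plus a fixed multiple of~$E$ is almost monotone along a geometric sequence of radii, for as long as~$A$ is large, and this gives~\eqref{main1} at once. No preliminary H\"older or BMO estimate for~$u$ is needed, nor any smallness of~$\kappa$. The same inequality gives~\eqref{main2}, because~$E$ is comparable to~$A$ at a zero of~$u$ when~$A$ is large.

Using excess decay only where the gradient is large is an idea from the theory of asymptotically regular problems, see~\cite{CE86, GM86}. Bounding the gradient by summing excesses over scales is standard in nonlinear potential theory, see~\cite{DM11}. What seems to be new is the absorption through~\eqref{idea}, together with the resulting Proposition~\ref{prop}. The only regularity results that we quote are the interior~$C^{1,\alpha}$ estimate for $p$-harmonic functions and De Giorgi's theorem.
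\medskip

Section~\ref{sec2} contains two known facts on $p$-harmonic functions, with proofs. The almost monotonicity is established in Section~\ref{sec3}, and Theorem~\ref{main} is deduced from it in Section~\ref{sec4}.

\section{Two estimates for the $p$-harmonic replacement}\label{sec2}

Let~$V(z):=|z|^{\frac{p-2}2}z$, with~$V(0):=0$, so that~$|V(z)|^2=|z|^p$. The map~$V$ is a homeomorphism of~$\R^n$ and a smooth diffeomorphism of~$\R^n\setminus\{0\}$, and it is H\"older continuous on bounded sets. For a ball~$B$ and~$F\in L^2(B;\R^n)$ we write
$$F_B:=\fint_BF\,dx,\qquad\|F\|_B:=\left(\fint_B|F|^2\,dx\right)^{1/2},\qquad\Ex(F,B):=\|F-F_B\|_B.$$
We will freely use that
\begin{gather*}
\Ex(F,B)^2=\|F\|_B^2-|F_B|^2,\qquad\Ex(F,B)\le\Ex(G,B)+\|F-G\|_B,\\
\|F\|_{B'}\le\big(|B|/|B'|\big)^{1/2}\|F\|_B\quad\text{for every ball }B'\subset B.
\end{gather*}

The $p$-harmonic replacement of~$u\in W^{1,p}(B)$ is the minimizer~$v$ of~$\int_B|\nabla v|^p\,dx$ in~$u+W_0^{1,p}(B)$. It is a weak solution of~$\diverg(|\nabla v|^{p-2}\nabla v)=0$. The following estimate is standard, and it is used in the same way in~\cite{BFS23}.

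\begin{lem}\label{lem:energy}
If~$v$ is the $p$-harmonic replacement of~$u$ in~$B$, then, with~$C$ universal,
$$\|V(\nabla u)-V(\nabla v)\|_B^2\le C\fint_B\big(|\nabla u|^p-|\nabla v|^p\big)\,dx.$$
\end{lem}

\begin{proof}
For all~$\xi$, $\zeta\in\R^n$ we have
\begin{equation}\label{convex}
|V(\xi)-V(\zeta)|^2\le C\Big(|\xi|^p-|\zeta|^p-p|\zeta|^{p-2}\zeta\cdot(\xi-\zeta)\Big).
\end{equation}
Indeed, by homogeneity we may take~$\max\{|\xi|,|\zeta|\}=1$. If~$|\xi-\zeta|\ge1/2$, the left-hand side is at most~$4$, and the bracket has a positive lower bound by strict convexity and compactness. Otherwise, the segment from~$\zeta$ to~$\xi$ lies in~$\{1/2\le|z|\le1\}$. There~$DV$ is bounded and the Hessian of~$|z|^p$ is uniformly positive, so Taylor's formula gives~\eqref{convex}.

Now take~$\xi:=\nabla u$ and~$\zeta:=\nabla v$, and integrate. The last term of~\eqref{convex} has zero integral, by the equation for~$v$ tested with~$u-v$.
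\end{proof}

The two classical results that we need are as follows.
\begin{itemize}
\item[(a)] If~$v\in W^{1,p}(B_1)$ is $p$-harmonic, then~$\|\nabla v\|_{C^{0,\alpha}(B_{3/4})}\le C\|\nabla v\|_{L^p(B_1)}$, with~$\alpha\in(0,1)$ and~$C$ universal. See~\cite{DiB83, Lew83, Man88}.
\item[(b)] Let~$a(x)$ be a measurable symmetric matrix with eigenvalues in~$[\lambda,\Lambda]\subset(0,\infty)$. If~$w\in W^{1,2}_{\rm loc}(B_{1/2})$ solves~$\diverg(a\nabla w)=0$, then~$\|w\|_{C^{0,\alpha}(B_{1/4})}\le C\|w\|_{L^2(B_{1/2})}$, with~$\alpha\in(0,1)$ and~$C$ depending only on~$n$ and~$\Lambda/\lambda$. See Theorem~8.24 in~\cite{GT01}.
\end{itemize}
They imply the next lemma, which is also well known (see~\cite{GM86, AF89} and Theorem~6.4 in~\cite{DSV09}).

\begin{lem}\label{lem:decay}
There is a universal~$\theta\in(0,1/4]$ such that every $p$-harmonic~$v\in W^{1,p}(B_r(x))$ satisfies
$$\Ex\big(V(\nabla v),B_{\theta r}(x)\big)\le\frac14\,\Ex\big(V(\nabla v),B_r(x)\big).$$
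\end{lem}

\begin{proof}
Let~$H:=V(\nabla v)$. By scaling and homogeneity we may suppose that~$B_r(x)=B_1$ and~$\|H\|_{B_1}=1$. Put~$m:=H_{B_1}$ and~$e:=\Ex(H,B_1)$, so that~$|m|^2=1-e^2$. It suffices to find universal~$\gamma\in(0,1)$ and~$C$ such that
\begin{equation}\label{holder}
[H]_{C^{0,\gamma}(B_{1/4})}\le Ce,
\end{equation}
since then~$\Ex(H,B_\theta)\le C\theta^\gamma e$, and we can take~$\theta$ small.

By~(a), $H$ is universally bounded in~$C^{0,\gamma}(B_{3/4})$ for some universal~$\gamma$. Hence there is a universal~$\rho\in(0,1/4]$ such that, for all~$y\in B_{1/2}$,
$$|H(y)-m|\le\frac18+\|H-m\|_{B_\rho(y)}\le\frac18+\rho^{-n/2}e.$$
If~$e\ge\rho^{n/2}/8$, the H\"older bound for~$H$ already gives~\eqref{holder}.

If~$e<\rho^{n/2}/8$, then~$3/4\le|m|\le1$ and~$|H-m|\le1/4$ in~$B_{1/2}$. Thus~$q:=V^{-1}(m)$ and the values of~$\nabla v$ in~$B_{1/2}$ lie in the annulus~$\{1/2\le|z|^{p/2}\le2\}$, on which~$V$ is bi-Lipschitz. Since~$\nabla v$ is continuous and does not vanish in~$B_{1/2}$, the equation can be differentiated there by difference quotients. Each~$w:=\partial_iv-q_i$ therefore solves~$\diverg(a\nabla w)=0$ in~$B_{1/2}$, where
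$$a:=|\nabla v|^{p-2}\,{\rm Id}+(p-2)|\nabla v|^{p-4}\,\nabla v\otimes\nabla v$$
has eigenvalues between two positive universal constants. By~(b), possibly with a smaller~$\gamma$,
$$[H]_{C^{0,\gamma}(B_{1/4})}\le C[\nabla v]_{C^{0,\gamma}(B_{1/4})}\le C\|\nabla v-q\|_{B_{1/2}}\le C\|H-m\|_{B_{1/2}}\le Ce.\qedhere$$
\end{proof}

\section{A dichotomy for the energy and the excess}\label{sec3}

From now on~$u$ is as in Theorem~\ref{main} and~$W:=V(\nabla u)$. We take~$\theta$ from Lemma~\ref{lem:decay} and set~$K:=\theta^{-n/2}\ge1$. For a fixed center~$x$ and~$\overline{B_r(x)}\subset B_1$, define
$$A(r):=\|W\|_{B_r(x)},\qquad E(r):=\Ex(W,B_r(x)),\qquad\Phi(r):=A(r)+4KE(r).$$
Note that~$A(r)^2=\fint_{B_r(x)}|\nabla u|^p$. Since~$E\le A$, we have
\begin{equation}\label{equiv}
A(r)\le\Phi(r)\le5KA(r).
\end{equation}
At each scale, either~$\Phi$ almost decreases or it is universally bounded:

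\begin{prop}\label{prop}
There are universal constants~$M\ge1$ and~$C_0>0$ such that, with~$\omega(r):=C_0\sqrt{\kappa r^\beta}$,
\begin{align}
\Phi(\theta r)&\le\big(1+\omega(r)\big)\Phi(r)-E(r)&&\text{if }A(r)\ge M,\label{large}\\
\Phi(\theta r)&\le5K^2M&&\text{if }A(r)<M.\label{small}
\end{align}
\end{prop}

\begin{proof}
Inequality~\eqref{small} follows from~\eqref{equiv} and~$A(\theta r)\le KA(r)$. To prove~\eqref{large}, write~$B:=B_r(x)$, $A:=A(r)$ and~$E:=E(r)$, and assume that~$A\ge M$, with~$M\ge1$ to be chosen.

Let~$\mu:=|\{u=0\}\cap B|/|B|$. Since~$W=0$ a.e.\ in~$\{u=0\}$, the Cauchy--Schwarz inequality gives~$|W_B|^2\le(1-\mu)A^2$. As~$|W_B|^2=A^2-E^2$, this says that
\begin{equation}\label{key}
\mu\le\frac{E^2}{A^2}\le\frac{E^2}{M^2}.
\end{equation}

Let~$v$ be the $p$-harmonic replacement of~$u$ in~$B$, and put~$H:=V(\nabla v)$ and~$d:=\|W-H\|_B$. By~\eqref{am} and the minimality of~$v$,
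$$A^2+1-\mu\le(1+\kappa r^\beta)\big(\|H\|_B^2+1\big)\le\|H\|_B^2+1+\kappa r^\beta(A^2+1).$$
Lemma~\ref{lem:energy} and~$A\ge1$ then give~$d^2\le C(\mu+2\kappa r^\beta A^2)$. By~\eqref{key},
\begin{equation}\label{dist}
d\le C_1\left(\frac EM+\sqrt{\kappa r^\beta}\,A\right),
\end{equation}
where~$C_1$ is universal and does not depend on~$M$. On the other hand, by Lemma~\ref{lem:decay},
\begin{equation}\label{transfer}
E(\theta r)\le\Ex\big(H,B_{\theta r}(x)\big)+Kd\le\frac14(E+d)+Kd\le\frac E4+2Kd.
\end{equation}
(This usual comparison step corresponds to Lemma~9 in~\cite{DHN26}.) Choosing~$M:=\max\{1,8KC_1\}$, we obtain from~\eqref{dist} and~\eqref{transfer} that
\begin{equation}\label{Estep}
E(\theta r)\le\frac E2+2KC_1\sqrt{\kappa r^\beta}\,A.
\end{equation}
Finally, the triangle inequality gives
\begin{equation}\label{Astep}
A(\theta r)\le|W_B|+\|W-W_B\|_{B_{\theta r}(x)}\le A+KE.
\end{equation}
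We add~$4K$ times~\eqref{Estep} to~\eqref{Astep}, and set~$C_0:=8K^2C_1$. The result is
$$\Phi(\theta r)\le A+3KE+\omega(r)A=\Phi(r)-KE+\omega(r)A,$$
which implies~\eqref{large}.
\end{proof}

\section{Lipschitz bounds and proof of Theorem~\ref{main}}\label{sec4}

Let~$r_k:=\theta^k/2$ for~$k\ge0$. The sum~$S:=\sum_{k\ge0}\omega(r_k)$ is finite and depends only on~$n$, $p$, $\kappa$ and~$\beta$. For every center~$x\in B_{1/2}$, by~\eqref{equiv},
\begin{equation}\label{start}
\Phi(1/2)\le D:=5K\,|B_{1/2}|^{-1/2}\,\|\nabla u\|_{L^p(B_1)}^{p/2}.
\end{equation}

\begin{proof}[Proof of~\eqref{main1}]
Fix~$x\in B_{1/2}$ and let~$\Psi:=\max\{\Phi,5K^2M\}$. In both cases of Proposition~\ref{prop},
$$\Psi(r_{k+1})\le\big(1+\omega(r_k)\big)\Psi(r_k).$$
Hence~$A(r_k)\le\Psi(r_k)\le e^S\max\{D,5K^2M\}$ for all~$k$. By the Lebesgue Differentiation Theorem, $A(r_k)\to|\nabla u(x)|^{p/2}$ for a.e.~$x$, and~\eqref{main1} follows.
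\end{proof}

The proof of~\eqref{main2} uses the term~$-E(r)$ in~\eqref{large}. This term is significant at a zero of~$u$, because a nonnegative function cannot be close there to a nonzero linear one:

\begin{lem}\label{lem:zero}
For every~$L>0$ there is~$\delta=\delta(n,p,L)>0$ with the following property. If~$w\in W^{1,p}(B_1)$ is nonnegative and $L$-Lipschitz in~$B_{1/2}$, with~$w(0)=0$ and~$\|V(\nabla w)\|_{B_1}=1$, then~$\Ex(V(\nabla w),B_1)\ge\delta$.
\end{lem}

\begin{proof}
Otherwise there are such functions~$w_j$ whose excess tends to zero. The means of~$V(\nabla w_j)$ then have norm tending to~$1$. Along a subsequence, $V(\nabla w_j)$ converges in~$L^2(B_1)$ and a.e.\ to a constant unit vector~$m=V(m)$. Thus~$\nabla w_j\to m$ a.e., and in~$L^1(B_{1/2})$ by dominated convergence. By the Arzel\`a--Ascoli Theorem and~$w_j(0)=0$, a further subsequence converges uniformly in~$B_{1/2}$ to~$m\cdot x$. This contradicts~$w_j\ge0$.
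\end{proof}

\begin{proof}[Proof of~\eqref{main2}]
Let~$u(0)=0$, and center all balls at the origin. For~$r\in(0,1/2]$, a change of variables in~\eqref{am} shows that~$u_r(y):=u(ry)/r$ is an almost minimizer in~$B_1$ with exponent~$\beta$ and constant~$\kappa r^\beta$, hence also with constant~$\kappa$. Applying~\eqref{main1} to~$u_r$, we find~$L=L(n,p,\kappa,\beta)$ such that
\begin{equation}\label{scaled}
\|\nabla u\|_{L^\infty(B_{r/2})}\le L\big(1+A(r)^{2/p}\big).
\end{equation}
If~$A(r)\ge M$, then~$w:=u_r/A(r)^{2/p}$ is $2L$-Lipschitz in~$B_{1/2}$, and Lemma~\ref{lem:zero} applies to it. With~$c:=\delta(n,p,2L)/(5K)$, we get~$E(r)\ge5Kc\,A(r)\ge c\,\Phi(r)$. So~\eqref{large} becomes
\begin{equation}\label{gain}
\Phi(\theta r)\le\big(1+\omega(r)-c\big)\Phi(r)\le e^{\omega(r)-c}\,\Phi(r)\qquad\text{if }A(r)\ge M.
\end{equation}

Let~$N$ be the least nonnegative integer with~$e^{S-cN}D<1$. It depends only on~$n$, $p$, $\kappa$, $\beta$ and~$\|\nabla u\|_{L^p(B_1)}$. If~$A(r_k)\ge M$ for all~$k\le N$, then~\eqref{start} and~\eqref{gain} would give
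$$1\le M\le\Phi(r_N)\le e^{S-cN}D<1.$$
Therefore~$A(r_k)<M$ for some~$k\le N$. By~\eqref{scaled} at this radius,
$$|\nabla u|\le L\big(1+M^{2/p}\big)\quad\text{a.e.\ in }B_{r_k/2}\supset B_{\theta^N/4}.$$
This is~\eqref{main2} in the ball of radius~$\theta^N/4$, and Theorem~\ref{main} is proved.
\end{proof}

\end{document}
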